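# Gluing ∞-logoses with the Yoneda lemma: a short proof of Uemura's theorem on mode sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura proved that models of a mode sketch are equivalent to diagrams of ∞-logoses and lex accessible functors, each model being the oplax limit of its diagram. We give a short proof of the full theorem. The glued logos is built from those space-valued functors on the total category of the diagram that are corepresentable on each fibre. Reconstruction of both objects and morphisms then follows from the Yoneda lemma and a finite tower of pullbacks.

## 1. The theorem and what is new

"Category" means $(\infty,1)$-category, subcategories are replete, and "lex" means preserving finite limits. As in [U], we fix two universes, small and large. We write $\mathcal S$ and $\mathrm{Cat}$ for the categories of large spaces and large categories, and $\mathbf{Cat}$ for the corresponding $(\infty,2)$-category.

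A *logos* is a presentable category satisfying descent, that is, an ∞-topos. A *morphism of logoses* is a lex left adjoint, and its right adjoint is called *geometric*.

### Statement

A *mode sketch* $\mathfrak M$ is a finite poset $P$ with a set of triangles, called *thin*. We work with $Q=P^{\mathrm{op}}$ and write $\preceq$ for its order. Degenerate triangles count as thin.

A *stratified category* is a category $\mathcal X$ with finite limits and full reflective subcategories $\mathcal X_i$ for $i\in Q$, called *strata*, whose reflections $L_i$ are lex and satisfy:

* **(A)** If $x\in\mathcal X_i$ and $i\not\preceq j$, then $L_jx$ is terminal.
* **(C)** The functors $L_i$ are jointly conservative.

It is a *model* of $\mathfrak M$ if $\mathcal X$ and all $\mathcal X_i$ are logoses and:

* **(B)** For each thin triangle $i\preceq j\preceq k$ and each $x\in\mathcal X_i$, the functor $L_k$ inverts $x\to L_jx$.

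These are Axioms A′, B′, C′ of [U]. A morphism of models is a morphism of logoses $F$ for which there exist morphisms of logoses $F_i$ with $L_iF\simeq F_iL_i$. This defines a category $\mathrm{Model}$.

Let $\mathbb Q$ be the $(\infty,2)$-category presented by $Q$ and its thin triangles. In [U] it is called $|\mathfrak M|^{\mathrm{op}(1,2)}$. The category $\mathcal O$ of functors $\mathbb Q\to\mathbf{Cat}$ and oplax transformations is defined by

$$\mathrm{Map}([n],\mathcal O)\simeq \mathrm{Map}(\mathbb Q\otimes[n],\mathbf{Cat}).$$

The Gray product $\mathbb Q\otimes[n]$ of [GHL1] is presented by the poset $Q\times[n]$, in which $(i,s)\le(j,t)\le(k,t')$ is thin if $(i,j,k)$ is thin and either $j=k$ or $s=t$.

Let $\mathrm{Diag}\subset\mathcal O$ have as objects the diagrams of logoses and lex accessible functors. Its morphisms are the oplax transformations whose components are morphisms of logoses.

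An *oplax limit* of $K\in\mathcal O$ is a terminal object of $\mathrm{Cone}(K)=\mathrm{Cat}\times_{\mathcal O}\mathcal O_{/K}$, where $\mathrm{Cat}\to\mathcal O$ forms constant diagrams. The category of sections used in [U] is the standard construction of this limit [GHL2, Example 5.3.12].

**Main Theorem** (Uemura [U, §6]). *For every mode sketch there is an equivalence $\mathrm{Model}\simeq\mathrm{Diag}$. If $\mathcal X$ corresponds to $K$, then $K(i)\simeq\mathcal X_i$ for all $i$, and $\mathcal X$ is the oplax limit of $K$.*

### Earlier proofs

Uemura's proof [U, §§5.4, 5.5, 6] has four parts:

1. Oplax limits of logoses are logoses, by cell induction over $(\infty,2)$-categories.
2. The right adjoints of the projections are constructed explicitly, using open and closed localizations.
3. Straightening of lax transformations and the mate correspondence are extended to $(\infty,2)$-categorical bases. General versions are in [AGH].
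4. The resulting adjunction is shown to be an equivalence, using an induction with Artin gluings.

Earlier, Shah [Sh, Theorem B] proved a fibrational counterpart without thin triangles, conjectured by Barwick, Glasman and Haine [BGH]. He models the limit by sections over the barycentric subdivision. He proves an existence theorem for lax Kan extensions, argues by induction with recollements, and uses the mate correspondence for morphisms. The stable analogue is due to Ayala, Mazel-Gee and Rozenblyum [AMR]. The recent stable treatments [DHST, §3] and [Al] also use subdivisions.

### What is new

The contribution is the proof. We use a different model of the glued category, in which a single observation (Lemma 2) supplies the finite limits, the right adjoints of the projections, and all their coherences. The statement about morphisms becomes a formal corollary of the statement about objects.

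The proof needs no subdivisions, lax Kan extensions, cell induction, open or closed localizations, or mate correspondence. It assumes no gluing theorem, even for two strata, and no result of [U]. Sections 2–4 use only $(\infty,1)$-categories, and the reconstruction in Section 3 needs only finite limits. Section 5 unwinds the definitions of $\mathrm{Diag}$ and of the oplax limit.

Several ingredients have precedents. The category $\mathrm{Tot}(\mathcal X)$ below appears in [AMR, Sh, U]. The pullbacks in Lemma 1 are versions of the usual fracture square [HA, §A.8]. Fibrewise representable functors occur in Lurie's construction of dual fibrations [SAG, §14.4.2]. Lemma 8 and Proposition 9 adapt the two-variable fibration technique of [HHLN].

### Background used

We use basic category theory from [HTT], and the fact that $\mathcal C\mapsto\mathrm{Map}([\bullet],\mathcal C)$ embeds categories fully faithfully in simplicial spaces [JT].

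Let $E\to B$ be a functor to a poset, with fibres $E_b$. Call an arrow $e\to e'$ a *$b$-equivalence* if $\mathrm{Map}(e',z)\to\mathrm{Map}(e,z)$ is an equivalence for every $z\in E_b$. An arrow over $a\le b$ is *locally cocartesian* if it is a $b$-equivalence.

The functor is a *locally cocartesian fibration* if every $e\in E_a$ has such an arrow $e\to\phi_{ab}e$ for every $b\ge a$. The *transport functors* $\phi_{ab}:E_a\to E_b$ then satisfy

$$\mathrm{Map}_E(e,-)|_{E_b}\simeq\mathrm{Map}_{E_b}(\phi_{ab}e,-),\quad\text{naturally in }e\in E_a. \tag{1}$$

If $B$ has specified thin triangles, call the fibration *admissible* if, for each thin $a\le b\le c$, the locally cocartesian arrows over $a\le b$ are $c$-equivalences. Equivalently, its pullback to each thin triangle is a cocartesian fibration.

Two further standard facts are used, only in Section 5.

* **(S)** Functors to $\mathbf{Cat}$ from the $(\infty,2)$-category presented by $B$ form a space equivalent to that of admissible fibrations over $B$, naturally in $B$. The values on vertices and edges are the fibres and transport functors [L, Theorem 3.8.1 and Corollary 4.5.7].
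* **(P)** Taking mapping spaces identifies categories over $[1]$ with specified fibres $\mathcal A,\mathcal B$ with functors $\mathcal A^{\mathrm{op}}\times\mathcal B\to\mathcal S$ [AF, §4.1; St, Theorem C].

## 2. Stratified categories

Let $\mathcal X$ be stratified. By (C), the $L_i$ jointly detect finite limit cones. They also detect small colimit cocones if $\mathcal X$ has small colimits.

Number the elements of $Q$ as $1,\dots,m$ so that $i\preceq j$ implies $i\le j$. Given $y\in\mathcal X$ and a map $c\to L_ky$ in $\mathcal X_k$, put $y'=y\times_{L_ky}c$. Then

$$L_k\text{ inverts }y'\to c,\qquad L_j\text{ inverts }y'\to y\ \text{ for }j<k. \tag{2}$$

Indeed, the reflections are lex, $L_k$ inverts $y\to L_ky$, and for $j<k$ both $L_jc$ and $L_jL_ky$ are terminal by (A).

**Lemma 1.** *Define functors $T_k:\mathcal X\to\mathcal X$ with natural maps $x\to T_kx$ by*

$$T_0x=1,\qquad T_kx=T_{k-1}x\times_{L_kT_{k-1}x}L_kx.$$

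*Then $x\simeq T_mx$. In particular, the strata generate $\mathcal X$ under finite limits.*

*Proof.* The map $x\to T_kx$ comes from the naturality square of the unit of $L_k$ at $x\to T_{k-1}x$. By (2) and induction, it is inverted by $L_1,\dots,L_k$. For $k=m$, apply (C). ∎

A *lex fibration* is a locally cocartesian fibration over $Q$ whose fibres have finite limits and whose transport functors are lex.

Let $\mathrm{Tot}(\mathcal X)\subset Q\times\mathcal X$ be the full subcategory of pairs $(i,x)$ with $x\in\mathcal X_i$, and let $r:\mathrm{Tot}(\mathcal X)\to\mathcal X$ be the projection. For $i\preceq j$, the unit gives a locally cocartesian arrow $(i,x)\to(j,L_jx)$. So $\mathrm{Tot}(\mathcal X)\to Q$ is a lex fibration with transport functors $L_j|_{\mathcal X_i}$. It is admissible exactly when (B) holds.

## 3. Gluing by the Yoneda lemma

For a functor $p:E\to Q$, define the full subcategory

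$$\mathrm{Gl}(E)=\{\,h:E\to\mathcal S\ \mid\ \text{each }h|_{E_i}\text{ is corepresentable}\,\}\ \subset\ \mathrm{Fun}(E,\mathcal S)^{\mathrm{op}}.$$

It belongs to $\mathrm{Cat}$, since the values of such $h$ are mapping spaces of $E$. Write $h|_{E_i}\simeq\mathrm{Map}(\pi_ih,-)$. This defines jointly conservative functors $\pi_i:\mathrm{Gl}(E)\to E_i$.

For example, suppose $E$ encodes one functor $\phi:E_1\to E_2$. Then $h$ consists of objects $x_1,x_2$ and a transformation $\mathrm{Map}(x_1,-)\to\mathrm{Map}(x_2,\phi-)$. By Yoneda this is a map $x_2\to\phi x_1$, so we recover the Artin gluing.

For the next two results, let $p$ be a lex fibration. Put $h^e=\mathrm{Map}_E(e,-)$.

Relative to the large universe, $\mathrm{Fun}(E,\mathcal S)$ is presentable. The functors that are lex on every fibre are exactly the local objects for the maps

$$\operatorname{colim}_a h^{e_a}\longrightarrow h^{\lim_a e_a}, \tag{3}$$

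where $(e_a)$ is a finite diagram in some fibre $E_i$ and the limit is taken in $E_i$. Hence there is a reflection $\Lambda$ onto these functors [HTT, 5.5.4.15].

Likewise there is a reflection $\Lambda_j$ of $\mathrm{Fun}(E_j,\mathcal S)$ onto the lex functors. For finite diagrams in $E_j$, Yoneda gives

$$\Lambda_j\big(\operatorname{colim}_a\mathrm{Map}(e_a,-)\big)\simeq\mathrm{Map}(\lim_a e_a,-),\qquad\text{in particular}\quad\Lambda_j\varnothing\simeq\mathrm{Map}(1,-). \tag{4}$$

**Lemma 2.** *The reflection $\Lambda$ is computed fibrewise: its unit induces equivalences $\Lambda_j(h|_{E_j})\simeq(\Lambda h)|_{E_j}$.*

*Proof.* Restrict (3) to $E_j$. If $i\not\preceq j$, we get $\varnothing\to\varnothing$. Otherwise, by (1), we get

$$\operatorname{colim}_a\mathrm{Map}(\phi_{ij}e_a,-)\to\mathrm{Map}(\phi_{ij}\lim_a e_a,-),$$

which $\Lambda_j$ inverts because $\phi_{ij}$ is lex.

Thus the colimit-preserving functor $h\mapsto\Lambda_j(h|_{E_j})$ inverts all maps (3). It therefore inverts every unit $h\to\Lambda h$ [HTT, 5.5.4.20]. Since $(\Lambda h)|_{E_j}$ is already lex, the claim follows. ∎

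**Proposition 3.** *The category $\mathrm{Gl}(E)$ is stratified, with reflections $\pi_i$, and $E\simeq\mathrm{Tot}(\mathrm{Gl}(E))$ over $Q$. If all fibres have small colimits, so does $\mathrm{Gl}(E)$.*

*Proof.* A colimit of fibrewise lex functors is obtained by applying $\Lambda$ to the pointwise colimit. By Lemma 2 and (4), fibrewise corepresentable functors are closed under finite colimits of this kind. So $\mathrm{Gl}(E)$ has finite limits, and (4) shows that the $\pi_i$ preserve them.

If the fibres have small colimits, then $\lim_a\mathrm{Map}(e_a,-)\simeq\mathrm{Map}(\operatorname{colim}_a e_a,-)$ in each fibre. Pointwise limits of functors therefore give small colimits in $\mathrm{Gl}(E)$.

For $e\in E_i$, put $\rho e=\Lambda h^e$. By Lemma 2, (1) and (4), this defines a functor $\rho:E\to\mathrm{Gl}(E)$ with

$$\pi_j\rho e\simeq\begin{cases}\phi_{ij}e&\text{if }i\preceq j,\\ 1&\text{otherwise.}\end{cases} \tag{5}$$

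For $h\in\mathrm{Gl}(E)$, Yoneda gives

$$\mathrm{Map}_{\mathrm{Gl}(E)}(h,\rho e)=\mathrm{Nat}(\Lambda h^e,h)\simeq h(e)\simeq\mathrm{Map}_{E_i}(\pi_ih,e).$$

So $\rho|_{E_i}$ is right adjoint to $\pi_i$.

Now let $e'\in E_j$ with $i\preceq j$. The map

$$\mathrm{Map}_E(e,e')\to\mathrm{Map}_{\mathrm{Gl}(E)}(\rho e,\rho e')\simeq(\Lambda h^e)(e')$$

is the unit $h^e\to\Lambda h^e$ evaluated at $e'$. It is an equivalence by Lemma 2, because $h^e|_{E_j}$ is already lex. Hence $(p,\rho):E\to Q\times\mathrm{Gl}(E)$ is fully faithful.

Take the essential images $\rho(E_i)$ as strata. Their reflections $\pi_i$ are lex and jointly conservative, and (A) is the second case of (5). The essential image of $(p,\rho)$ is $\mathrm{Tot}(\mathrm{Gl}(E))$ by definition. ∎

**Proposition 4.** *Let $\mathcal X$ be stratified and $E=\mathrm{Tot}(\mathcal X)$. Then*

$$N:\mathcal X\to\mathrm{Gl}(E),\qquad Nx=\mathrm{Map}_{\mathcal X}(x,r-),$$

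*is an equivalence.*

*Proof.* The restriction of $Nx$ to $E_i=\mathcal X_i$ is corepresented by $L_ix$. So $N$ is well defined and $\pi_iN\simeq L_i$. In particular, $N$ is lex.

For $e\in E_i$, the functor $r$ induces a natural transformation $h^e\to N(re)$. On $E_j$ it is an equivalence if $i\preceq j$. Otherwise it is $\varnothing\to\mathrm{Map}(1,-)$, by (A). By Lemma 2 and (4), it identifies $N(re)$ with $\Lambda h^e=\rho e$.

Consequently, evaluation at $\mathrm{id}_{re}$ is an equivalence in the sequence

$$\mathrm{Map}_{\mathcal X}(x,re)\xrightarrow{\,N\,}\mathrm{Map}_{\mathrm{Gl}(E)}(Nx,Nre)\xrightarrow{\ \simeq\ }(Nx)(e)=\mathrm{Map}_{\mathcal X}(x,re).$$

The composite is the identity. Thus $\mathrm{Map}(x,y)\to\mathrm{Map}(Nx,Ny)$ is an equivalence whenever $y$ lies in a stratum. Both sides are lex in $y$, so $N$ is fully faithful by Lemma 1.

The essential image of $N$ is therefore closed under finite limits, and it contains every $\rho e$. By Lemma 1 applied to $\mathrm{Gl}(E)$, it is everything. ∎

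**Corollary 5.** *Let $\mathcal X$ be stratified and let $\mathcal Y$ have finite limits. Then $G\mapsto Gr$ is an equivalence from the category of right adjoint functors $\mathcal X\to\mathcal Y$ to the category of functors $\mathrm{Tot}(\mathcal X)\to\mathcal Y$ that are right adjoints on each fibre.*

*Proof.* Proposition 4 says that restriction along $r$ identifies corepresentable functors on $\mathcal X$ with fibrewise corepresentable functors on $\mathrm{Tot}(\mathcal X)$. Applying $\mathrm{Fun}(\mathcal Y^{\mathrm{op}},-)$, we see that restriction identifies

* functors $H:\mathcal Y^{\mathrm{op}}\times\mathcal X\to\mathcal S$ with every $H(y,-)$ corepresentable, and
* functors $H':\mathcal Y^{\mathrm{op}}\times\mathrm{Tot}(\mathcal X)\to\mathcal S$ with every $H'(y,-)$ fibrewise corepresentable.

The functor $x\mapsto H(-,x)$ is lex, and representable presheaves on $\mathcal Y$ are closed under finite limits. By Lemma 1, $H$ is representable in its first variable if and only if its restriction $H'$ is. By Yoneda, such $H$ and $H'$ are exactly the two kinds of functors in the statement. ∎

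## 4. Logoses

**Lemma 6.** *Let $\mathcal X$ be a stratified category with small colimits. If the strata are logoses and all functors $L_j|_{\mathcal X_i}:\mathcal X_i\to\mathcal X_j$ are accessible, then $\mathcal X$ is a logos.*

*Proof.* The $L_i$ preserve and jointly detect small colimits and finite limits. So $\mathcal X$ inherits descent from its strata, and also the commutation of filtered colimits with finite limits. It remains to prove accessibility.

Choose a regular cardinal $\kappa$ such that each $\mathcal X_i$ is $\kappa$-accessible and each $L_j|_{\mathcal X_i}$ preserves $\kappa$-filtered colimits. Testing with the $L_j$ shows that the inclusions $\mathcal X_i\subset\mathcal X$ preserve $\kappa$-filtered colimits. Hence so do the functors $T_k$ of Lemma 1.

Let $\mathcal C\subset\mathcal X$ consist of the objects $c$ such that every $L_ic$ is $\kappa$-compact in $\mathcal X_i$. We check three properties.

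*Smallness.* The object $T_kc$ is determined by $T_{k-1}c$, the $\kappa$-compact object $L_kc$, and a map $L_kc\to L_kT_{k-1}c$ in $\mathcal X_k$. By induction, the objects $c\simeq T_mc$ of $\mathcal C$ form a small set up to equivalence.

*Compactness.* For all $c,x\in\mathcal X$,

$$\mathrm{Map}(c,T_kx)\simeq\mathrm{Map}(c,T_{k-1}x)\times_{\mathrm{Map}(L_kc,\,L_kT_{k-1}x)}\mathrm{Map}(L_kc,L_kx).$$

By induction this space is small, and for $c\in\mathcal C$ it preserves $\kappa$-filtered colimits in $x$. So $\mathcal X$ is locally small and the objects of $\mathcal C$ are $\kappa$-compact.

*Generation.* Suppose $L_jx$ is $\kappa$-compact in $\mathcal X_j$ for all $j<k$. Write $L_kx$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $c_a$ of $\mathcal X_k$. Then

$$x\simeq\operatorname{colim}_a\,(x\times_{L_kx}c_a).$$

By (2), each term has $\kappa$-compact image under $L_j$ for all $j\le k$. Descending induction on $k$ shows that $\mathcal C$ generates $\mathcal X$ under $\kappa$-filtered colimits.

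Thus $\mathcal X\simeq\mathrm{Ind}_\kappa(\mathcal C)$ by [HTT, 5.3.5.11]. ∎

Let $\mathrm{Fib}\subset\mathrm{Cat}_{/Q}$ have as objects the admissible lex fibrations whose fibres are logoses and whose transport functors are accessible. Its morphisms are all functors over $Q$ that are geometric on each fibre.

**Theorem 7.** *The construction $\mathrm{Tot}$ gives an equivalence $\mathrm{Model}^{\mathrm{op}}\simeq\mathrm{Fib}$.*

*Proof.* Let $G:\mathcal X\to\mathcal Y$ be a functor between models with a left adjoint $F$. Suppose $G(\mathcal X_i)\subset\mathcal Y_i$ for all $i$. Then the restriction $G_i:\mathcal X_i\to\mathcal Y_i$ has left adjoint $F_i=L_iF|_{\mathcal Y_i}$, and $L_iF\simeq F_iL_i$ because their right adjoints agree. By (C), $F$ is lex if and only if every $F_i$ is. That is,

$$G\text{ is geometric}\iff\text{every }G_i\text{ is geometric}. \tag{6}$$

Conversely, if $L_iF\simeq F_iL_i$ for some left adjoint $F_i$, passing to right adjoints gives $G(\mathcal X_i)\subset\mathcal Y_i$.

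So passage to right adjoints [HTT, 6.3.1.8] identifies $\mathrm{Model}^{\mathrm{op}}$ with the category of models and stratum-preserving geometric functors. On this category, $\mathrm{Tot}$ is a subfunctor of $\mathcal X\mapsto Q\times\mathcal X$. It lands in $\mathrm{Fib}$ by Section 2 and (6), since adjoint functors between presentable categories are accessible.

A functor $\mathrm{Tot}(\mathcal X)\to\mathrm{Tot}(\mathcal Y)$ over $Q$ is the same as a functor $\mathrm{Tot}(\mathcal X)\to\mathcal Y$ sending each fibre $\mathcal X_i$ into $\mathcal Y_i$. Under this identification, $\mathrm{Tot}$ acts on mapping spaces by $G\mapsto Gr$. It is therefore fully faithful by Corollary 5 and (6).

Finally, let $E\in\mathrm{Fib}$. By Proposition 3 and Lemma 6, $\mathrm{Gl}(E)$ is a stratified logos with $\mathrm{Tot}(\mathrm{Gl}(E))\simeq E$. It satisfies (B) because $E$ is admissible. So $\mathrm{Tot}$ is essentially surjective. ∎

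## 5. Unwinding the 2-categorical definitions

For a functor $\mathcal E\to Q\times[n]$, write $\mathcal E^s\to Q$ for its restriction to $s\in[n]$, and $\mathcal E_i\to[n]$ for its restriction to $i\in Q$.

**Lemma 8.** *Naturally in $[n]$, the space $\mathrm{Map}([n],\mathcal O)$ is the space of functors $\mathcal E\to Q\times[n]$ such that:*

* **(G1)** *each $\mathcal E^s\to Q$ is an admissible fibration;*
* **(G2)** *each $\mathcal E_i\to[n]$ is a cocartesian fibration;*
* **(G3)** *each locally cocartesian arrow of $\mathcal E^s$ over $i\preceq j$ is a $(j,t)$-equivalence for all $t\ge s$.*

*The $\mathcal E^s$ encode the diagrams, and the $\mathcal E_i$ encode the components of the transformations.*

*Proof.* By (S), it suffices to show that these conditions characterize admissible fibrations for the thin triangles of the Gray product. They are necessary: consider, respectively, the thin triangles with constant second coordinate, those with constant first coordinate, and those of the form $(i,s)\le(j,s)\le(j,t)$.

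Conversely, assume (G1)–(G3). Compose a locally cocartesian arrow over $(i,s)\le(j,s)$ with a cocartesian arrow of $\mathcal E_j$ over $s\le t$. By (G3) and (G2), the composite is a $(j,t')$-equivalence for all $t'\ge t$. This provides all locally cocartesian arrows and handles the thin triangles with $j=k$.

The remaining thin triangles are $(i,s)\le(j,s)\le(k,t)$ with $(i,j,k)$ thin. Let $u,v$ be composable locally cocartesian arrows of $\mathcal E^s$ over $i\preceq j$ and $j\preceq k$. By (G1), $vu$ is locally cocartesian. By (G3), both $v$ and $vu$ are $(k,t)$-equivalences, hence so is $u$. ∎

**Proposition 9.** *There is an equivalence $\mathrm{Diag}\simeq\mathrm{Fib}^{\mathrm{op}}$, given on objects by* (S).

*Proof.* Consider functors $\mathcal E\to Q\times[n]$ with the following property:

* **(∗)** Each $\mathcal E^s$ belongs to $\mathrm{Fib}$, and each $\mathcal E_i\to[n]$ is both a cartesian and a cocartesian fibration, with lex cocartesian transport.

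Recall that a cocartesian fibration is cartesian exactly when its transport functors have right adjoints, which are then the cartesian transport functors, and dually [HTT, 5.2.2.5]. By Lemma 8, $\mathrm{Map}([n],\mathrm{Diag})$ is thus the space of $\mathcal E$ satisfying (∗) and (G3).

By ordinary straightening, a functor $[n]^{\mathrm{op}}\to\mathrm{Cat}_{/Q}$ is a functor $\mathcal E\to Q\times[n]$ such that $\mathcal E\to[n]$ is a cartesian fibration whose cartesian arrows lie over identities of $Q$. Such an arrow lies in some $\mathcal E_j$ and is cartesian there. So $\mathrm{Map}([n],\mathrm{Fib}^{\mathrm{op}})$ is the space of $\mathcal E$ satisfying (∗) and:

* **(G3′)** Every cartesian arrow of every $\mathcal E_j\to[n]$ is cartesian for $\mathcal E\to[n]$.

Both descriptions are compatible with pullback in $[n]$. It therefore suffices to show that (G3) and (G3′) are equivalent under (∗).

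Let $z'\to z$ be cartesian in $\mathcal E_j$ over $t'\le t$, and let $e$ lie over $(i,s)$ with $s\le t'$. Condition (G3′) says that $\mathrm{Map}(e,z')\to\mathrm{Map}(e,z)$ is always an equivalence. If $i\not\preceq j$, both spaces are empty. Otherwise, take $e\to e'$ locally cocartesian in $\mathcal E^s$ over $i\preceq j$, and consider the square

$$\begin{array}{ccc}\mathrm{Map}(e',z')&\xrightarrow{\ \simeq\ }&\mathrm{Map}(e',z)\\ \downarrow&&\downarrow\\ \mathrm{Map}(e,z')&\longrightarrow&\mathrm{Map}(e,z).\end{array}$$

Under (G3), both vertical maps are equivalences, hence so is the bottom map. This is (G3′).

Under (G3′), start with any $z$ over $(j,t)$ and take $t'=s$. The left and bottom maps are then equivalences, hence so is the right map. This is (G3). ∎

**Proposition 10.** *If $K\in\mathcal O$ corresponds to $p:E\to Q$, then $\mathrm{Gl}(E)$ is the oplax limit of $K$.*

*Proof.* We show that $\mathrm{Cone}(K)\simeq\mathrm{Cat}_{/\mathrm{Gl}(E)}$ over $\mathrm{Cat}$. Fix a functor $[n]\to\mathrm{Cat}$, with cocartesian fibration $\mathcal D\to[n]$. By Lemma 8, a lift to $\mathrm{Cone}(K)$ is a functor $\mathcal E\to Q\times[n+1]$ satisfying (G1)–(G3), identified with $Q\times\mathcal D$ over $[n]$ and with $E$ over $n+1$.

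By (P), a category over $[1]$ with fibres $Q\times\mathcal D$ and $E$ amounts to a functor

$$M:Q^{\mathrm{op}}\times\mathcal D^{\mathrm{op}}\times E\to\mathcal S,\qquad M(i,d,e)=\mathrm{Map}_{\mathcal E}((i,d),e).$$

The projection to the poset $Q\times[n+1]$ exists, and is then unique, exactly when $M$ is empty outside the full subcategory

$$W=\{(i,d,e):i\preceq p(e)\}.$$

No arrow leaves $W$, so such an $M$ is just a functor $W\to\mathcal S$. We now translate the three conditions. Condition (G1) is automatic.

The projection $w:W\to\mathcal D^{\mathrm{op}}\times E$ is a cocartesian fibration. Its fibre over $(d,e)$ is $\{i:i\preceq p(e)\}^{\mathrm{op}}$, which has initial object $p(e)$. Condition (G3) says that every $M(p(e),d,e)\to M(i,d,e)$ is an equivalence. Equivalently, $M$ inverts all arrows in the fibres of $w$.

Left Kan extension along $w$ is computed by colimits over these weakly contractible fibres. Hence $w^*$ is fully faithful, and its image consists of the functors inverting those arrows. So (G3) says that $M\simeq Hw$ for a unique $H:\mathcal D^{\mathrm{op}}\times E\to\mathcal S$.

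Condition (G2) says that, in each $\mathcal E_j$, every $d\in\mathcal D$ has a cocartesian arrow to the last fibre, and the cocartesian arrows of $\mathcal D$ remain cocartesian. In terms of $H$, every $H(d,-)|_{E_j}$ is corepresentable, and $H$ inverts the cocartesian arrows of $\mathcal D$.

Thus a lift to $\mathrm{Cone}(K)$ is a functor $\mathcal D\to\mathrm{Gl}(E)$ inverting cocartesian arrows. By ordinary straightening, this is a lift of $[n]\to\mathrm{Cat}$ to $\mathrm{Cat}_{/\mathrm{Gl}(E)}$. Each identification is given by straightening or by restriction of functors, so it is natural in $[n]$. ∎

**Proof of the Main Theorem.** Theorem 7 and Proposition 9 give

$$\mathrm{Model}\simeq\mathrm{Fib}^{\mathrm{op}}\simeq\mathrm{Diag}.$$

A model $\mathcal X$ goes to the diagram $K$ corresponding to $\mathrm{Tot}(\mathcal X)\to Q$, so $K(i)\simeq\mathcal X_i$. By Propositions 4 and 10, $\mathcal X\simeq\mathrm{Gl}(\mathrm{Tot}(\mathcal X))$ is the oplax limit of $K$. ∎
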